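\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\def\T{\mathcal T}
\def\Z{\mathbb Z}

\begin{document}

\title{Edge-preserving Maps of the Two-sided Curve Complexes on Nonorientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\T(N)$ be the complex of two-sided curves on a compact, connected, nonorientable surface $N$ of genus $g$ with $n$ holes. If $g+n\geq 5$, then every edge-preserving self-map of $\T(N)$ is induced by a homeomorphism, and $\T(N)$ is exhausted by finite subcomplexes that are rigid under edge-preserving maps. This range is optimal. We also determine all edge-preserving maps from $\T(N)$ to two-sided curve complexes of no greater dimension. Irmak and Paris proved the first statement for superinjective maps and $g\geq 5$.
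\end{abstract}

{\small Key words: Curve complexes, edge-preserving maps, finite rigid sets, nonorientable surfaces}

\section{Introduction}

Let $N$ be a compact, connected surface. Its boundary components will be called \emph{holes}. By a \emph{curve} we mean an isotopy class of simple closed curves that bound neither a disk nor a M\"obius band and are not parallel to a hole. The simplices of the curve complex $\mathcal C(N)$ are the sets of pairwise disjoint curves, and the two-sided curves span the subcomplex $\T(N)$. A map between vertex sets is \emph{edge-preserving} if it takes adjacent vertices to adjacent vertices. Such a map may identify two curves that intersect, or make them disjoint. A simplicial map is \emph{superinjective} if it takes intersecting curves to intersecting curves.

Our main theorem is as follows.

\begin{theorem}\label{A}
Let $N$ be a compact, connected, nonorientable surface of genus $g$ with $n$ holes. If $g+n\geq 5$, then every edge-preserving map $\T(N)\to\T(N)$ is induced by a homeomorphism of $N$, which is unique up to isotopy. If $g+n\leq 4$, then $\T(N)$ either has at most one vertex or has uncountably many automorphisms.
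\end{theorem}

Irmak and Paris \cite{IP1} obtained this conclusion for superinjective maps when $g\geq5$. Superinjective maps are edge-preserving (Corollary \ref{super}), so Theorem \ref{A} weakens their hypothesis and settles all the remaining surfaces. We prove it in two stronger forms.

\begin{theorem}\label{B}
Let $N$ be as above, with $g+n\geq5$. Then $\T(N)$ is the union of finite subcomplexes $X_1\subset X_2\subset\cdots$ such that every edge-preserving map $X_j\to\T(N)$ is induced by a homeomorphism of $N$, unique up to isotopy.
\end{theorem}

The second form allows a different target, and here new maps appear. Suppose that $g$ is even and $z$ is a hole of $N$. Gluing a M\"obius band to $z$ gives a surface $N^z$ with $\dim\T(N^z)=\dim\T(N)$. Let $V_z$ be the set of vertices of $\T(N)$ which, together with $z$, bound a two-holed projective plane. In $N^z$ each $v\in V_z$ bounds a one-holed Klein bottle, which contains a unique two-sided curve $v^\circ$. For $V\subset V_z$ define $\lambda_V:\T(N)\to\T(N^z)$ by $\lambda_V(v)=v^\circ$ for $v\in V$ and $\lambda_V(v)=v$ otherwise.

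\begin{theorem}\label{C}
Let $N$ be as above, with $g+n\geq5$, and let $N'$ be a compact, connected surface with $\dim\T(N')\leq\dim\T(N)$. A map $\T(N)\to\T(N')$ is edge-preserving if and only if either it is induced by a homeomorphism $N\to N'$, or $g$ is even and it is a map $\lambda_V$ followed by a homeomorphism $N^z\to N'$.
\end{theorem}

We recall the earlier work on orientable surfaces, leaving aside a few small exceptions. Automorphisms of the curve complex come from homeomorphisms by theorems of Ivanov \cite{Iv}, Korkmaz \cite{K} and Luo \cite{L}. Irmak \cite{Ir1} began the study of superinjective maps, and Shackleton \cite{Sh} treated locally injective ones. Aramayona and Leininger \cite{AL1,AL2} constructed finite rigid sets for locally injective maps and exhausted the complex by them. Edge-preserving maps were classified by Hern\'andez Hern\'andez \cite{H1,H3} and Irmak \cite{Ir3,Ir4}.

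On nonorientable surfaces with $g+n\geq5$, Atalan and Korkmaz \cite{AK} determined the automorphisms of $\mathcal C(N)$, and Irmak \cite{Ir2} its injective simplicial self-maps. Finite rigid sets and exhaustions, for locally injective maps, are due to Ilbira and Korkmaz \cite{IK} and Irmak \cite{Ir5}. For closed surfaces of genus at least six, Hern\'andez Hern\'andez and Hidber \cite{HH} handled the edge-preserving maps of $\mathcal C(N)$ that are locally injective on a certain finite set. These results require the map to be defined on one-sided curves. For $\T(N)$ we know of no improvement of \cite{IP1}, and we do not use that theorem.

Our use of pentagons and of induction on the dimension follows Luo \cite{L}. The enlargement in Section 3 is a restricted form of the rigid expansions of \cite{AL2,H2}. The main new steps are the description of pentagons on nonorientable surfaces (Lemma \ref{pent}), the case of the four-holed projective plane (Lemmas \ref{gen14} and \ref{rig14}), and the gluing in Lemma \ref{rig}.

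\section{Simplices and pentagons in $\T(N)$}

From now on surfaces are compact, possibly disconnected, and their components have negative Euler characteristic. We write $S_{g,n}$ and $N_{g,n}$ for the connected orientable and nonorientable surfaces of genus $g$ with $n$ holes. Curves are realized as geodesics in a hyperbolic metric, and \emph{vertex} means two-sided curve. We do not distinguish $\T(F)$ from its vertex set.

Let $\sigma$ be a set of disjoint curves on $F$. Cutting along $\sigma$ gives a surface $F_\sigma$, whose new holes are the \emph{sides} of these curves. We have $\T(F_\sigma)\subset\T(F)$, and this is the link of $\sigma$ when $\sigma$ is a simplex of $\T(F)$. A \emph{subsurface} is a component of some $F_\sigma$, and an \emph{embedding} is a homeomorphism onto a subsurface. A set of curves in a subsurface $W$ \emph{fills} $W$ if it cuts $W$ into disks and collars of holes. The set then determines $W$, and any curve that meets the interior of $W$ crosses one of its elements.

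For a connected surface $F$ with $n$ holes put
\[
d(F)=-3\chi(F)-n,\qquad \xi(F)=\Big\lfloor \frac{d(F)}2\Big\rfloor,\qquad k(F)=\Big\lfloor\frac{2-\chi(F)-n}2\Big\rfloor .
\]
We call $\xi(F)$ the \emph{rank}, and extend it additively to disconnected surfaces. We call $F$ \emph{odd} if $d(F)$ is odd, that is, if $F$ is nonorientable of odd genus. The connected surfaces of small rank are
\[
\xi=0:\ S_{0,3},N_{1,2};\qquad \xi=1:\ S_{0,4},S_{1,1},N_{2,1},N_{1,3},N_{3,0};
\]
\[
\xi=2:\ S_{0,5},S_{1,2},N_{2,2},N_{1,4},N_{3,1}.
\]
Cutting along a nonseparating vertex lowers $k$ by one, and $k=0$ exactly for spheres and projective planes with holes. A \emph{cut system} is a simplex $Q$ with $k(F)$ vertices such that $F_Q$ is connected. When $k(F)=0$, a \emph{2-curve} is a vertex that cuts off a pair of pants. We often regard holes as punctures, and represent a 2-curve by the arc joining the two punctures that it encloses.

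We use the following known facts.

\begin{itemize}
\item[(F1)] $N_{1,2}$ contains exactly two curves. They are one-sided, they meet once, and their sum is homologous mod 2 to a hole. The complex $\T(N_{2,1})$ is a single vertex, the \emph{core} \cite{Sc}.

\item[(F2)] Any two one-sided curves of $N_{1,n}$ become isotopic when the holes are filled \cite{E}. So they are related by finitely many \emph{pushes} across one puncture. Two curves related by a push are the two curves of a copy of $N_{1,2}$ containing that puncture.

\item[(F3)] The curves of $S_{0,4}$, joined when they meet twice, form the Farey graph. Two curves that meet twice partition the holes differently. The mapping classes of $S_{0,m}$ (of either orientation type) that fix all curves form the trivial group if $m\geq5$, and a group of order four acting freely on the holes if $m=4$ \cite[\S1, \S3.2]{L}.

\item[(F4)] Every automorphism of $\T(S_{0,5})$ is induced by a homeomorphism. Nonadjacent vertices of a \emph{pentagon} (a cycle of length five) in $\T(S_{0,5})$ meet twice. Hence its five arcs form a simple closed curve, and any isomorphism between two pentagons is induced by a homeomorphism \cite[\S1, Lemma 4.2]{L}.

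\item[(F5)] $\T(S_{0,6})\cong\T(S_{2,0})$ and $\T(S_{0,5})\cong\T(S_{1,2})$. Under the second isomorphism, the separating curves of $S_{1,2}$ correspond to the 2-curves enclosing one special hole \cite[Lemma 2.1 and its proof]{L}.
\end{itemize}

A simplex $P$ with $\xi(F)$ vertices is a \emph{top simplex}, and $\T^*(F)$ is the set of vertices that lie in top simplices. A vertex $q\in P$ is \emph{regular} in $P$ if its sides belong to different components of $F_P$. In that case $q$ lies in a four-holed sphere in $F_{P\setminus q}$. For the first two parts of the next lemma, compare \cite[Lemmas 2.8 and 3.2]{IP2}.

\begin{lemma}\label{rank}
{\rm(i)} $\dim\T(F)=\xi(F)-1$.

{\rm(ii)} If $F$ is connected, a simplex $\tau$ lies in a top simplex if and only if $F_\tau$ has at most one odd component. In particular this always holds when $k(F)=0$.

{\rm(iii)} Let $h:G\to F$ be an embedding with $\xi(F)\leq\xi(G)$. Then either $h(G)$ is a component of $F$, or $G$ is not odd and $h(G)$ is a component of $F$ cut along a single one-sided curve.

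{\rm(iv)} Let $F$ be connected, let $\tau$ lie in a top simplex, and let $q\in\tau$. If the component $U$ of $F_{\tau\setminus q}$ containing $q$ has $\chi(U)\leq-2$, then $\tau$ lies in a top simplex in which $q$ is regular.
\end{lemma}

\begin{proof}
The sum of $d$ over the components drops by two when we cut along a vertex, and by one when we cut along a one-sided curve. So a simplex has at most $\xi(F)$ vertices. To attain this number, cut along a cut system, then along a one-sided curve if one remains, and take a pants decomposition of the resulting sphere. This proves (i), and (ii) follows by applying (i) to $F_\tau$.

In (iii), let $h(G)$ be a component of $(F_0)_\sigma$, where $F_0$ is a component of $F$. By (i), $\sigma$ contains no vertex. So $(F_0)_\sigma$ is connected and $d(F_0)=d(G)+|\sigma|$, which gives the claim.

In (iv) we may assume that $U_q$ is connected. Add to $\tau$ a cut system of $U_q$, and then a 2-curve of the remaining part of $U_q$ that encloses exactly one side of $q$. This does not change the number of odd components, so (ii) applies.
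\end{proof}

\begin{lemma}\label{uniq}
Let $W$ be $S_{0,4}$, $N_{1,3}$, or a connected surface with $\chi(W)\leq-3$. There is a finite set $E(W)\subset\T^*(W)$ such that two embeddings $h,h':W\to F$ that agree on $E(W)$ have the same image. They are moreover isotopic, provided in the case $W=S_{0,4}$ that they agree on one hole.
\end{lemma}

\begin{proof}
Let $W$ be a sphere. A finite filling set has finite stabilizer in the mapping class group, by the Alexander method \cite{FM}. Add finitely many vertices so that the pointwise stabilizer fixes all curves, and use (F3).

In general, cut $W$ along a cut system $Q$ and, if $W$ is odd, along a one-sided curve $\mu$ of $W_Q$. The result is a sphere $R$. By Lemma \ref{rank} (iv), each $q\in Q$ is crossed by a vertex $t_q\in\T^*(W)$ inside a four-holed sphere in $W_{Q\setminus q}$. Let $E(W)$ consist of $E(R)$, $Q$, the $t_q$ and, in the odd case, a vertex of $W_Q$ crossing $\mu$. This set fills $W$, so the images coincide. The map $h^{-1}h'$ preserves $R$ and is isotopic to the identity on $R$; note that it fixes the side of $\mu$ when $R=S_{0,4}$. A twist about the boundary of a M\"obius band is trivial \cite{E}, so $h^{-1}h'$ is a product of powers of twists about the curves of $Q$. It fixes each $t_q$, so all exponents vanish.
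\end{proof}

The next two lemmas provide the connectivity needed in Section 3.

\begin{lemma}\label{conn}
Any two nonseparating vertices $a,b$ of a connected surface $G$ are joined by a sequence of nonseparating vertices in which consecutive terms either meet once or lie in a common top simplex.
\end{lemma}

\begin{proof}
If $a,b$ are disjoint and do not lie in a top simplex, they cut $G$ into two nonorientable pieces. Joining them by suitable arcs in the two pieces gives a two-sided curve that meets each of them once. So it is enough to find a sequence in which consecutive terms meet at most once. Take transverse representatives with $r=|a\cap b|\geq2$. By induction on $r$, it suffices to find a nonseparating two-sided $c$ with $|a\cap c|\leq1$ and $|c\cap b|<r$. Let $a^\pm$ be the sides of $a$. In $G_a$ the curve $b$ consists of $r$ arcs.

{\bf Case (i):} Some arc $\beta$ has both ends on one side, say $a^+$. A regular neighborhood of $a^+\cup\beta$ in $G_a$ has one or two boundary curves besides $a^+$. Together they meet $b$ in $r-2$ points, and their sum is homologous to $a$ mod 2. One of them is therefore nonseparating, and we take it as $c$.

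{\bf Case (ii):} Some arc joins $a^+$ to $a^-$ and forms a two-sided curve with a segment of $a$. After a small isotopy this curve meets $a$ once and $b$ at most $r-1$ times. We take it as $c$.

{\bf Case (iii):} All arcs join $a^+$ to $a^-$ and form one-sided curves with segments of $a$. Number them $\beta_1,\dots,\beta_r$ cyclically along $a^+$. Every cycle in the graph $a^+\cup a^-\cup\bigcup\beta_j$ uses an even number of arcs, so this graph has an orientable neighborhood in $G_a$. A neighborhood of $a^+\cup a^-\cup\beta_j\cup\beta_{j+1}$ is thus a four-holed sphere. Let $c_j$ be its boundary curve that follows the segment of $a^+$ from $\beta_j$ to $\beta_{j+1}$. Then $c_j$ misses $a$, $\beta_j$ and $\beta_{j+1}$, and meets each other arc at most once. We are done if some $c_j$ is nonseparating in $G$.

Suppose they all separate. If $c_j$ met $\beta_l$, it would cross once a closed curve made of $\beta_j$, $\beta_l$ and segments of $a^\pm$. So the $c_j$ miss $b$, and they are the boundary curves of a regular neighborhood $U$ of $a\cup b$. Capping them with disks gives a Klein bottle, which $a$ cuts into an annulus divided into $r$ rectangles by the $\beta_j$. The gluing of $a^+$ to $a^-$ permutes the arcs by a reflection. Since $b$ is connected, $r=2$ and each rectangle is glued to itself. Hence $b$ separates $U$. As every $c_j$ separates $G$, so does $b$, a contradiction.
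\end{proof}

\begin{lemma}\label{conn2}
Let $R$ be connected, with $k(R)=0$ and $\chi(R)\leq-3$, and let $x,y$ be two holes. The vertices that separate $x$ from $y$ span a connected subcomplex of $\T(R)$.
\end{lemma}

\begin{proof}
Suppose first that $R$ is a sphere, with further holes $z_1,\dots,z_r$, where $r\geq3$. We argue as in \cite{P}. Take disjoint curves $c_1,\dots,c_{r-1}$, with $c_i$ separating $x,z_1,\dots,z_i$ from the other holes. The group of orientation-preserving mapping classes fixing $x$ and $y$ is generated by the twist about $c_1$ and half twists exchanging $z_i$ and $z_{i+1}$ \cite{KP}. Each generator fixes a vertex of the simplex $\{c_1,\dots,c_{r-1}\}$. So the translates of this simplex have connected union, and they contain all the vertices in question.

If $R$ is a projective plane, every vertex lies in a sphere $R_\mu$ with $\mu$ one-sided. When $\mu$ and $\mu'$ differ by a push, both miss a disk containing all punctures but one. This disk has at least three punctures, so it contains a 2-curve enclosing exactly one of $x,y$. We conclude by (F2).
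\end{proof}

In the rest of this section $\xi(F)\leq2$, so $\T(F)$ is a graph without triangles. A vertex is \emph{outer} if it is separating and cuts off a copy of $N_{1,2}$. In a connected surface of rank two, outer vertices are pairwise nonadjacent by Lemma \ref{rank} (ii).

\begin{lemma}\label{nbr}
Let $\xi(F)\leq2$, let $Z$ be an orientable subsurface of rank two, and let $b\in\T(F)$ be adjacent to distinct vertices $x,y\in\T(Z)$.

{\rm(i)} Then $b\in\T(Z)$, and $b$ is the only common neighbor of $x$ and $y$.

{\rm(ii)} If $x,y$ also lie in an orientable subsurface $Z'\neq Z$ of rank two, then the component $F_0$ of $F$ containing them is $N_{1,4}$ or $N_{3,1}$, and $b$ is outer.
\end{lemma}

\begin{proof}
The curves $x,y$ intersect, so they fill a subsurface $W$ of $Z$, whose interior misses $b$. Since there are no triangles, $W\neq Z$. So some hole of $W$ is a side of a vertex $b'$ of $Z$. The curve $b$ does not cross $b'$, and $b,b',x$ cannot form a triangle. Hence $b=b'$, which proves (i). Also $W$ is the rank one component of $Z_b$.

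In (ii), Lemma \ref{rank} (iii) gives $Z=(F_0)_\mu$ and $Z'=(F_0)_{\mu'}$ for distinct one-sided curves $\mu,\mu'$, so $F_0$ is odd. As $Z$ is orientable, $\mu'$ crosses $\mu$. But $\mu'$ misses $x$ and $y$, and hence the interior of $W$. So the side of $\mu$ is a hole of the other component of $Z_b$, a pair of pants. Regluing along $\mu$ turns this component into $N_{1,2}$.
\end{proof}

\begin{lemma}\label{pent}
If $\xi(F)\leq2$, every pentagon of $\T(F)$ lies in an orientable subsurface of rank two.
\end{lemma}

\begin{proof}
If no component has rank two, $\T(F)$ is bipartite. So we may assume that $F$ is $N_{2,2}$, $N_{1,4}$ or $N_{3,1}$.

In $N_{2,2}$ a separating vertex has at most one neighbor. Two adjacent nonseparating vertices bound a pair of pants together with a hole. Their classes in $H_1(F;\Z/2)$ therefore differ by the common class of the two holes, which is nonzero. So there is no pentagon.

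For the other two surfaces we first prove the following.

\medskip
\noindent\emph{Claim.} The ends of a path of odd length without outer vertices are neither equal nor adjacent to a common outer vertex.

\medskip
In $N_{1,4}$ the vertices that are not outer are the 2-curves, and adjacent 2-curves enclose complementary pairs of punctures. So the ends of the path enclose complementary pairs, whereas the neighbors of an outer vertex lie in a disk with three punctures.

In $N_{3,1}$ the vertices that are not outer are the nonseparating ones. Two adjacent ones bound a pair of pants together with the hole $z$. So the ends $a,a'$ of the path satisfy $[a']=\pm[a]+j[z]$ in $H_1(F;\mathbb Q)$, with $j$ odd. If the claim failed, $a$ and $a'$ would lie in a one-holed torus $T$. This holds for $a=a'$ because $F_a$ is nonorientable, and for $a\neq a'$ by (F1). But $H_1(F;\mathbb Q)=H_1(T;\mathbb Q)\oplus\mathbb Q[z]$ with $[z]\neq0$, so $j=0$. This proves the claim.

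\medskip
A pentagon therefore has exactly two outer vertices $s,s'$. Write it cyclically as $a,s,c,b,s'$. Let $W$ be the component of $F_s$ containing $a,c$, and $W'$ the component of $F_{s'}$ containing $a,b$.

In $N_{3,1}$ these are one-holed tori. Let $\gamma$ be an arc of $c\setminus a$, and $\gamma'$ an arc of $b\setminus a$. In $N_{1,4}$ they are disks with three punctures, and we view $a,b,c$ as arcs. The disjoint arcs $b,c$ each share an endpoint with $a$, so each shares exactly one. Let $\gamma\subset c$ and $\gamma'\subset b$ run from the other endpoint to the first point of $a$.

In both cases $\gamma$ and $\gamma'$ are disjoint, and $W,W'$ are isotopic to regular neighborhoods of $a\cup\gamma$ and $a\cup\gamma'$. So a regular neighborhood of $a\cup\gamma\cup\gamma'$ is orientable, and all five curves can be isotoped into it. The subsurface that they fill is then orientable, and it has rank two because it contains an edge.
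\end{proof}

\section{Enlarging sets of curves}

In this section $G$ is connected and $\xi(G)\geq2$. We call $D\subset\T(G)$ \emph{closed} if it obeys the following rule.

\begin{itemize}
\item[(R)] Let $\sigma\subset D$ be a simplex with $\xi(G)-2$ vertices, and let $Z$ be an orientable rank two subsurface of $G_\sigma$. If $c\in\T(Z)$ is adjacent to two distinct vertices of $D\cap\T(Z)$, then $c\in D$.
\end{itemize}

A set $X\subset\T^*(G)$ \emph{generates} if every closed set containing it contains $\T^*(G)$. Equivalently, each vertex of $\T^*(G)$ is reached from $X$ by finitely many applications of (R). We will often use the following remark without mention. If $D$ is closed, $\tau\subset D$ is a simplex, and $W$ is a subsurface of $G_\tau$ with $|\tau|+\xi(W)=\xi(G)$, then $D\cap\T(W)$ is closed for $W$.

\begin{lemma}\label{det}
Let $h:G\to F$ be an embedding with $\xi(F)\leq\xi(G)$. Let $\lambda$ be an edge-preserving map from a subset of $\T(G)$ to $\T(F)$. If a vertex $c$ of its domain is obtained by {\rm(R)} from vertices on which $\lambda=h$, then $\lambda(c)=h(c)$.
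\end{lemma}

\begin{proof}
Apply Lemma \ref{nbr} (i) to the subsurface $h(Z)$ of $F_{h(\sigma)}$.
\end{proof}

Place the punctures $p_i$ of $S_{0,5}$, $i\in\Z/5$, in order on the equator. The equatorial arcs $e_i=[p_i,p_{i+1}]$ form a pentagon $\Pi$, in which $e_i$ is adjacent to $e_{i\pm2}$. The \emph{chords} of $\Pi$ are the ten arcs $d_i^\pm$ joining $p_{i+2}$ to $p_{i+4}$ in the two hemispheres. The chord $d_i^\pm$ is adjacent to $e_i$ and to $d_{i+1}^\mp$. The two half twists along $e_{i+3}$ take $\Pi$ to the pentagons
\[
\Pi_i^\pm=(e_i,\ e_{i+3},\ e_{i+1},\ d_{i+1}^\mp,\ d_i^\pm).
\]
These fifteen curves are used in \cite[Section 2]{H3}, where part (i) of the next lemma is essentially proved.

\begin{lemma}\label{gen05}
{\rm(i)} In $S_{0,5}$, a pentagon together with any one of its chords generates.

{\rm(ii)} If $G$ is $S_{0,5}$ or $S_{1,2}$ and $a,b$ are adjacent, then $\T(G_a)\cup\T(G_b)$ generates.
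\end{lemma}

\begin{proof}
Let a closed set $D$ contain $\Pi$ and $d_i^\pm$. It then contains $d_{i+1}^\mp$, the common neighbor of $d_i^\pm$ and $e_{i+1}$. Since five is odd, repeating this gives all ten chords. So $D$ contains each $\Pi_i^\pm$ together with $e_{i+2}$, which is one of its chords. The half twists along the $e_i$ generate the orientation-preserving mapping class group, which is transitive on vertices. Induction on word length gives (i).

In (ii), the rule depends only on the graph $\T(G)$. So we may take $G=S_{0,5}$, $a=e_0$ and $b=e_2$. The two links contain $e_0,e_2,e_3,e_4$ and $d_0^+$, and $e_1$ is the common neighbor of $e_3$ and $e_4$.
\end{proof}

Now let $G=N_{1,4}$. A \emph{line} $\ell$ is a one-sided simple closed curve in the projective plane that passes through all four punctures. It consists of arcs $e_i$, $i\in\Z/4$, and its complement is a disk. Its \emph{duals} are the four one-sided curves $\mu_i$, where $\mu_i$ meets $\ell$ once, in $e_i$. Let $b_i$ be the boundary of a neighborhood of $e_{i+2}\cup e_{i+3}$. In $G_{\mu_i}\cong S_{0,5}$ the line becomes an equator, whose pentagon has the vertices
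\begin{equation}\label{linepent}
e_{i+1},\ e_{i+2},\ e_{i+3},\ b_{i-1},\ b_i .
\end{equation}
The pentagons of $G_{\mu_i}$ and $G_{\mu_{i+1}}$ share two chords, which lie in the disk bounded by $b_i$. Two one-sided curves that meet once cut the projective plane into two punctured bigons, so they are duals of a common line.

\begin{lemma}\label{gen14}
Let $G=N_{1,4}$. If $\mu,\mu'$ are distinct one-sided curves that meet once, then $\T(G_\mu)\cup\T(G_{\mu'})$ generates. If $a,b$ are adjacent vertices, then $\T(G_a)\cup\T(G_b)$ generates.
\end{lemma}

\begin{proof}
Let $D$ be closed and contain $\T(G_\mu)\cup\T(G_{\mu'})$. Call a one-sided curve $\nu$ covered if $\T(G_\nu)\subset D$, and call a line covered if all its duals are.

Suppose two duals of a line are covered. Then $D$ contains all $e_i$, hence all $b_i$ by (R), hence the four pentagons (\ref{linepent}). Consecutive pentagons share a chord, so the line is covered by Lemma \ref{gen05} (i). In particular a covered line exists.

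Let $\ell$ be a covered line. A half twist along $e_j$ fixes three duals of $\ell$, so it takes $\ell$ to a covered line. The half twists along the $e_j$ with $j\neq i$ generate the orientation-preserving mapping class group of the punctured disk $G_{\mu_i}$, which is transitive on the lines having $\mu_i$ as a dual. By induction on word length, all these lines are covered. Hence every one-sided curve that meets $\mu_i$ once is again a dual of a covered line. By (F2) all one-sided curves are covered, and so $D=\T(G)$.

For the second statement, let $\mu,\mu'$ be the two curves in the component $N_{1,2}$ of $G_{a,b}$, and apply Lemma \ref{gen05} (ii) in $G_\mu$ and $G_{\mu'}$.
\end{proof}

Given a closed set $D$, we call a top simplex $P$ \emph{saturated} if $\T(G_{P\setminus p})\subset D$ for every $p\in P$.

\begin{lemma}\label{sat}
If $k(G)=0$ and a closed set $D$ has a saturated top simplex, then $D=\T(G)$.
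\end{lemma}

\begin{proof}
Any two top simplices are related by a sequence of moves, each replacing one vertex. For spheres this is the connectivity of the pants graph \cite{HLS}. For projective planes it follows from (F2): each top simplex is a pants decomposition of some $G_\mu$, and two one-sided curves related by a push miss a common top simplex.

So it is enough to show that if $P$ is saturated and $P'$ is obtained by replacing $a$ with $a'$, then $P'$ is saturated. The link of $P'\setminus a'$ is that of $P\setminus a$. Let $b\in P\cap P'$ and $\sigma=P\setminus\{a,b\}$. If $a$ and $b$ lie in different components of $G_\sigma$, then $P'\setminus b$ and $P\setminus b$ have the same link. Otherwise they lie in a component $S_{0,5}$ or $N_{1,4}$, and $\T(G_\sigma)\subset D$ by Lemma \ref{gen05} or \ref{gen14}.
\end{proof}

Suppose now that $\chi(G)\leq-3$ and $k(G)\geq1$, and let $D$ be closed. A nonseparating vertex $q$ is \emph{full} if $q\in D$ and $\T^*(G_q)\subset D$. A \emph{witness} for $q$ is a top simplex $P$ in which $q$ is regular and for which $\T(G_{P\setminus q})\subset D$. A full vertex that has a witness is \emph{strong}. By Lemma \ref{rank} (iv),
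\begin{equation}\label{two}
\text{two distinct full vertices of a top simplex are both strong.}
\end{equation}

\begin{lemma}\label{strong}
If there is a strong vertex, then $D\supset\T^*(G)$.
\end{lemma}

\begin{proof}
Consider the graph dual to a top simplex $P$. The edges outside a spanning tree form a cut system. So $P$ contains a cut system, which may be chosen to include any given nonseparating vertex of $P$. It therefore suffices to show that all nonseparating vertices are strong. We use induction on $k(G)$. Let $q$ be strong, with witness $P$.

{\bf Case (i):} $k(G)=1$. By Lemma \ref{sat}, applied in $G_p$, every nonseparating vertex $p$ of a saturated top simplex is full. The simplex $P$ is saturated. As $q$ is regular, it lies on a cycle of length at least two in the dual graph. So $P$ has another nonseparating vertex, which is full.

Let $\mathcal S$ be the set of nonseparating neighbors of $q$. These are the vertices of $G_q$ that separate the two sides of $q$. If $q'\in\mathcal S$ is full and $q''\in\mathcal S$ is adjacent to it, then a top simplex containing $q,q',q''$ is saturated, so $q''$ is full. By Lemma \ref{conn2} all of $\mathcal S$ is full, and hence strong by (\ref{two}).

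Next let $t$ be a vertex that meets $q$ once, and let $s$ bound the one-holed torus filled by $q$ and $t$. Joining this torus to a hole of $G$ gives a subsurface $Z\cong S_{1,2}$, cut off by a vertex $u$. Let $\sigma$ consist of $u$ and a top simplex of the other component of $G_u$. Then $\sigma\subset D$ and $|\sigma|=\xi(G)-2$. Since $Z$ contains $q$ and an element of $\mathcal S$, Lemma \ref{gen05} (ii) gives $\T(Z)\subset D$. The top simplex $\sigma\cup\{s,t\}$ is saturated, because each of the relevant links lies in $\T(Z)$ or in $\T(G_q)$. So $t$ is full. If $t'$ is a nonseparating neighbor of $t$ in $Z$, then $\sigma\cup\{t,t'\}$ is a witness for $t$. Thus $t$ is strong, and Lemma \ref{conn} finishes this case.

{\bf Case (ii):} $k(G)\geq2$. Let $b$ be a nonseparating vertex of $G_q$. If $b$ belongs to a witness for $q$, then $q$ is strong in $G_b$, and so $b$ is full by induction. The simplex $P$ contains one such $b$. We claim that all nonseparating vertices of $G_q$ are full. By Lemma \ref{conn}, applied to $G_q$, we may assume that $b$ is full and that $b'$ either lies with $b$ in a top simplex of $G_q$ or meets $b$ once. We need a witness for $q$ containing $b'$.

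In the first situation, the component of $G_{b,b'}$ containing $q$ is not a one-holed torus or Klein bottle, since $b$ and $b'$ are nonseparating. So it has $\chi\leq-2$, and there is a top simplex $P'\supset\{q,b,b'\}$ in which $q$ is regular. In the second situation, let $s$ bound the torus filled by $b$ and $b'$. The complement of this torus has $\chi\leq-2$, so there is a top simplex $P'\supset\{q,s,b'\}$ in which $q$ is regular. In both situations $\T(G_{P'\setminus q})\subset\T^*(G_b)\subset D$. This proves the claim.

By (\ref{two}), strength passes from $q$ to every neighbor $b$ for which $G_{q,b}$ is connected. Finally, let $a,b$ be consecutive terms of a sequence given by Lemma \ref{conn} for $G$, and suppose that $a\cup b$ does not consist of two disjoint curves with connected complement. Then either the complement of the torus filled by $a,b$ has $k=k(G)-1$, or $G_{a,b}$ has two components, not both odd, whose values of $k$ add up to $k(G)-1$. So there is a common neighbor $c$ with $G_{a,c}$ and $G_{b,c}$ connected. Hence all nonseparating vertices are strong.
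\end{proof}

Let $\chi(G)\leq-3$ and $G\neq S_{0,5},N_{1,4}$. A vertex $a$ is \emph{basic} if $k(G)=0$ and $a$ is a 2-curve, or if $k(G)\geq1$ and $a$ is nonseparating. Let $R_a$ be the component of $G_a$ that is not a pair of pants. Then $\chi(R_a)\leq-3$ and $\xi(R_a)=\xi(G)-1$. A \emph{basic pair} consists of two adjacent basic vertices $a,b$, where $G_{a,b}$ is required to be connected if $k(G)\geq2$.

\begin{coroll}\label{gen}
If $a,b$ is a basic pair, then $\T^*(R_a)\cup\T^*(R_b)$ generates. Every connected $G$ with $\chi(G)\leq-3$ has a finite generating set.
\end{coroll}

\begin{proof}
Let $D$ be a closed set containing this union. If $k(G)=0$, a top simplex containing $a,b$ is saturated, and Lemma \ref{sat} applies. Otherwise $a$ and $b$ are full, and we use (\ref{two}) and Lemma \ref{strong}. The second statement follows by induction on the rank, starting from Lemmas \ref{gen05} and \ref{gen14}.
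\end{proof}

\section{Edge-preserving maps on $\T(N)$}

We call a connected surface $G$ \emph{rigid} if every finite set $A\subset\T^*(G)$ lies in a finite set $B\subset\T^*(G)$ with the following property. Whenever $\xi(F)\leq\xi(G)$ and $F$ has no component $S_{2,0}$, every edge-preserving map $B\to\T(F)$ agrees on $A$ with an embedding $G\to F$. By (F5) the surface $S_{0,5}$ is not rigid, but it has the following weaker property.

\begin{lemma}\label{rig05}
Every finite set $A\subset\T(S_{0,5})$ lies in a finite set $B$ such that, if $\xi(F)\leq2$, every edge-preserving map $\lambda:B\to\T(F)$ agrees on $A$ with an isomorphism $\T(S_{0,5})\to\T(Z)$, where $Z$ is a subsurface homeomorphic to $S_{0,5}$ or $S_{1,2}$. An automorphism of $\T(S_{0,5})$ fixing $\Pi$ pointwise is the identity or the reflection in the equator.
\end{lemma}

\begin{proof}
Let $B$ consist of $\Pi$, its chords, and the vertices needed to reach $A$ from them by (R). Since $\T(F)$ has no triangles, $\lambda$ maps every pentagon bijectively to a pentagon. By Lemma \ref{pent}, $\lambda(\Pi)$ lies in an orientable rank two subsurface $Z$. Choose $i$ such that $\lambda(e_{i+3})$ is not outer. The pentagons $\Pi$ and $\Pi_i^+$ share the path $e_i,e_{i+3},e_{i+1}$. So $\lambda(\Pi_i^+)$ also lies in $Z$, by Lemmas \ref{pent} and \ref{nbr} (ii). Applying Lemma \ref{nbr} (i) to the chords in turn, as in Lemma \ref{gen05}, we find that all chords are mapped into $\T(Z)$.

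By (F4) and (F5) we may identify $\T(Z)$ with $\T(S_{0,5})$ so that $\lambda$ fixes $\Pi$ pointwise. Now $\lambda(d_j^\pm)$ is adjacent to $e_j$. It meets $e_{j+3}$ and $e_{j+2}$ twice, by (F4) applied to $\lambda(\Pi_j^\pm)$ and $\lambda(\Pi_{j-1}^\mp)$. An edge of the Farey graph lies in two triangles, so $\lambda(d_j^\pm)\in\{d_j^+,d_j^-\}$. The chords $d_j^\pm$ and $d_{j+1}^\pm$ cross. So if $\lambda$ preserves the sign of $d_j^\pm$, it preserves that of $d_{j+1}^\mp$, and hence all signs. Thus $\lambda$ agrees on the fifteen curves with the identity or with the reflection. By Lemma \ref{nbr} (i) the agreement extends to $B$. The last statement follows from the same argument.
\end{proof}

In the next two proofs, $\lambda:B\to\T(F)$ is an edge-preserving map, with $F$ as in the definition of rigidity. Each proof involves finitely many subsurfaces of $G$ and finitely many vertices, all chosen independently of $\lambda$ and $F$. The chosen vertices include the set $E(W)$ and a finite generating set for each of these subsurfaces $W$, where they exist. We take $B$ to contain the chosen vertices and the finite sets that the earlier lemmas, or the induction hypothesis, assign to them. When we say that a map \emph{induces} $\lambda$ on $W$, we mean that it does so on the chosen vertices of $\T^*(W)$. By Lemma \ref{det}, rigidity follows once $\lambda$ agrees with an embedding on a fixed finite generating set.

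\begin{lemma}\label{rig14}
The surface $G=N_{1,4}$ is rigid.
\end{lemma}

\begin{proof}
For each one-sided curve $\nu$ that we consider, Lemma \ref{rig05} gives an isomorphism $\phi_\nu:\T(G_\nu)\to\T(Z_\nu)$ inducing $\lambda$ on $G_\nu$.

\medskip
\noindent\emph{Claim 1.} Some finite set $B_0\subset\T(G)$ has no edge-preserving map to $\T(S_{0,5})$.

\medskip
Suppose that $F=S_{0,5}$. Then each $\phi_\nu$ is induced by a homeomorphism. Let $c$ be a 2-curve and let $M\cong N_{1,3}$ be the nonorientable component of $G_c$. A one-sided simple closed curve through the three punctures of $M$ consists of arcs $x_j$, $j\in\Z/3$. It cuts $M$ into a hexagon with sides $x_1,x_2,x_3,x_1,x_2,x_3$. For $j\in\Z/6$ let $y_j$ be the diagonal that cuts off the $j$th corner, between $x_j$ and $x_{j+1}$. These nine arcs represent neighbors of $c$. So their images lie in the Farey graph formed by the neighbors of $\lambda(c)$.

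Two of these arcs with one common endpoint and no other intersection lie in a disk. So their 2-curves lie in some $G_\nu$ and meet twice, and their images are joined in the Farey graph. We may therefore assume that the $\lambda(x_j)$ are $0,1,\infty$. The distinct arcs $y_j,y_{j+3}$ lie in a disk neighborhood of $x_j\cup x_{j+1}$, so they have distinct images. These are the two vertices that complete $\lambda(x_j),\lambda(x_{j+1})$ to a Farey triangle. Hence each of $-1,\frac12,2$ is the image of some $y_j$. Two of the three indices have the same parity. The corresponding diagonals meet only at one endpoint, so their images are joined. But no two of $-1,\frac12,2$ are joined. This proves Claim 1.

\medskip
Return to a general $F$, fix a line $\ell$, and put $Z_i=Z_{\mu_i}$.

\medskip
\noindent\emph{Claim 2.} The subsurfaces $Z_1,Z_2,Z_3,Z_4$ are distinct.

\medskip
Suppose that $Z_i=Z_j$ with $i\neq j$. By Lemma \ref{gen14}, $B_0$ is reached from $\T(G_{\mu_i})\cup\T(G_{\mu_j})$ by finitely many applications of (R). Each takes place in some $G_\nu$, where $\lambda$ is injective. By Lemma \ref{nbr} (i), every vertex so reached is mapped into $\T(Z_i)\cong\T(S_{0,5})$. This contradicts Claim 1.

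\medskip
Both $Z_i$ and $Z_{i+1}$ contain the path $\lambda(e_{i+2}),\lambda(b_i),\lambda(e_{i+3})$. By Lemma \ref{nbr} (ii), the rank two component $F_0$ of $F$ is $N_{3,1}$ or $N_{1,4}$, and each $\lambda(b_i)$ is outer. So no $\lambda(e_i)$ is outer.

Suppose that $F_0=N_{3,1}$. The nonseparating curves $\lambda(e_1),\lambda(e_3)$ cut $F_0$ into a pair of pants containing the hole and a copy of $N_{1,2}$. They lie in both $Z_2$ and $Z_4$, so these subsurfaces are the complements of the two curves of this $N_{1,2}$. Having orientable complements, both curves are dual to the first Stiefel--Whitney class. Their sum thus vanishes in $H_1(F_0,\partial F_0;\Z/2)$. By (F1) this sum is the class of $\lambda(e_1)$, a contradiction.

So $F_0=N_{1,4}$, each $\phi_{\mu_i}$ is induced by a homeomorphism, and the $\lambda(e_i)$ are 2-curves. Consecutive ones meet twice and opposite ones are disjoint, so their arcs form a simple closed curve. If it were two-sided, it would miss a one-sided curve $\nu$. Since $Z_i$ is filled by the $\lambda(e_j)$ with $j\neq i$, all $Z_i$ would equal $(F_0)_\nu$, against Claim 2. Hence it is a line, and we can identify $F_0$ with $G$ so that $\lambda(e_i)=e_i$ for all $i$.

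Now $Z_i=G_{\mu_i}$, and $\phi_{\mu_i}$ fixes the pentagon (\ref{linepent}) pointwise. By Lemma \ref{rig05} it is the identity or is induced by the reflection $\rho$ of the projective plane in $\ell$. Consecutive pentagons share a chord, which $\rho$ moves, so the same alternative holds for all $i$. Thus $\lambda$ agrees with the identity or with $\rho$ on a generating set.
\end{proof}

\begin{lemma}\label{rig}
Every connected surface $G\neq S_{0,5}$ with $\chi(G)\leq-3$ is rigid.
\end{lemma}

\begin{proof}
We use induction on the rank. By Lemma \ref{rig14} we may assume that $\xi(G)\geq3$. For a basic vertex $a$, the map $\lambda$ sends vertices of $R_a$ into $\T(F_{\lambda(a)})$, and $\xi(F_{\lambda(a)})\leq\xi(R_a)$.

\medskip
\noindent\emph{Claim 1.} On $R_a$, the map $\lambda$ is induced by an embedding $h_a:R_a\to F_{\lambda(a)}$.

\medskip
This is the induction hypothesis unless $R_a\cong S_{0,5}$, that is, unless $G$ is $S_{0,6}$, $S_{1,3}$ or $N_{2,3}$. In these cases $a$ lies in a simplex $\{a,b,c\}$ of basic vertices. Lemma \ref{rig05} gives isomorphisms $\T(R_p)\to\T(Z_p)$ inducing $\lambda$, for $p=a,b,c$. By (F4) we only need to exclude $Z_a\cong S_{1,2}$.

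If $Z_a\cong S_{1,2}$, one of the disjoint curves $\lambda(b),\lambda(c)$ is nonseparating in $Z_a$, say $\lambda(b)$. Then $b$ does not enclose the special hole of $R_a$ given by (F5). Take three curves that pairwise meet twice in the four-holed sphere of $G_{a,b}$. Their images fill the four-holed sphere $W'=(Z_a)_{\lambda(b)}$. Two of the three enclose the special hole, so their images separate $Z_a$. These images partition the holes of $W'$ in the same way, so they do not meet exactly twice. Hence the isomorphism $\T(R_b)\to\T(Z_b)$ is not induced by a homeomorphism, and $Z_b\cong S_{1,2}$.

Since $W'$ is also the rank one component of $(Z_b)_{\lambda(a)}$, the curve $\lambda(a)$ is nonseparating in $Z_b$. The holes of $W'$ are therefore the four sides of $\lambda(a)$ and $\lambda(b)$. Regluing gives a closed component of $F$ with $\chi=-2$, which is orientable because $Z_a$ and $Z_b$ are. We excluded such a component, so Claim 1 holds.

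\medskip
\noindent\emph{Claim 2.} If $k(G)\leq1$, then $h_a$ sends a hole of $R_a$ to a side of $\lambda(a)$ if and only if that hole is a side of $a$.

\medskip
Let $J$ be the set of holes sent to sides of $\lambda(a)$, so that $|J|\leq2$. Call a pair of holes of $R_a$ admissible if it includes exactly $k(G)$ sides of $a$. For each admissible pair $\{x,y\}$ fix a 2-curve $b$ of $R_a$ enclosing it. Then $b$ is basic in $G$. Let $W$ be the component of $(R_a)_b$ that is not a pair of pants. It is a subsurface of $R_b$ as well, and exactly one of its holes is a side of $a$. As $h_b(a)=\lambda(a)$, this is the one hole of $W$ that $h_b$ sends to a side of $\lambda(a)$.

If $R_a\not\cong S_{0,5}$, then $h_a$ and $h_b$ are isotopic on $W$ by Lemma \ref{uniq}. Every hole of $R_a$ is avoided by some admissible pair, so the claim follows.

If $R_a\cong S_{0,5}$, we still have $h_a(W)=h_b(W)$. Hence $|J\setminus\{x,y\}|=1$ for every admissible pair. So $J$ contains either all or none of the holes of $G$ that lie in $R_a$. There are at least three of these, so it contains none. Thus $J$ is a nonempty set of sides of $a$. When $k(G)=1$, the same equation shows that it contains both sides. This proves Claim 2.

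\medskip
We now glue $h_a$ and $h_b$ for a basic pair $a,b$. Suppose first that $k(G)\geq1$ and that the two embeddings are isotopic on each component of $G_{a,b}$. Make them agree outside disjoint annuli around $a$ and $b$. Extend this common map by $h_b$ on the annulus around $a$, and by $h_a$ on the annulus around $b$. The result is an embedding $h:G\to F$ that agrees with $h_a$ on $\T(R_a)$ and with $h_b$ on $\T(R_b)$. By Corollary \ref{gen}, such an $h$ is all that we need.

{\bf Case (i):} $k(G)\geq2$. The surface $G_{a,b}$ is connected and has $\chi\leq-3$. So $h_a$ and $h_b$ are isotopic on it by Lemma \ref{uniq}.

{\bf Case (ii):} $k(G)=1$. Choose disjoint nonseparating vertices $q_1,q_2,q_3$, and put $h_i=h_{q_i}$. For $\{i,j,l\}=\{1,2,3\}$, the surface $G_{q_i,q_j}$ has two components. Let $W_l$ be the one containing $q_l$, and $A_l$ the other. Then $W_l$ is the union of $A_i$ and $A_j$ along $q_l$. By Lemma \ref{uniq}, $h_i(W_l)=h_j(W_l)$. Exactly one hole of $W_l$ is a side of $q_i$, and $h_j$ sends it to the only hole of the image that is a side of $\lambda(q_i)$. By Claim 2, so does $h_i$. Hence $h_i$ and $h_j$ are isotopic on $W_l$, again by Lemma \ref{uniq}. In particular $h_1$ and $h_2$ are isotopic on $W_3$. On $A_3\subset W_1\cap W_2$ both are isotopic to $h_3$. So we can glue with $a=q_1$ and $b=q_2$.

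{\bf Case (iii):} $k(G)=0$. Now $G_{a,b}$ consists of the pairs of pants $Y_a,Y_b$ cut off by $a,b$ and a third component $W$. As in Case (ii), Claim 2 and Lemma \ref{uniq} show that $h_a$ and $h_b$ are isotopic on $W$. We glue as before, using $h_a$ on $Y_b$ and $h_b$ on $Y_a$. We must check that these two images do not overlap. By Lemma \ref{rank} (iii), each is a component of $F_{\lambda(a),\lambda(b)}$, possibly cut along a one-sided curve. A side of $\lambda(a)$ is a hole of $h_b(Y_a)$, while by Claim 2 none is a hole of $h_a(Y_b)$. So the two components are different, and we obtain an embedding.
\end{proof}

From now on $N=N_{g,n}$ with $g+n\geq5$, that is, with $\chi(N)\leq-3$. It remains to control the vertices outside $\T^*(N)$.

\begin{lemma}\label{oddodd}
Every $v\in\T(N)\setminus\T^*(N)$ has a finite set of neighbors $L_v\subset\T^*(N)$ with the following property. Let $N'$ be $N$ or $N^z$, and let $w\in\T(N')$ be adjacent to all of $L_v$. Then either $w=v$, or $N'=N^z$, $v\in V_z$ and $w=v^\circ$.
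\end{lemma}

\begin{proof}
By Lemma \ref{rank} (ii), $N_v$ has two odd components. Let $U$ be one with $\chi(U)\leq-2$, and let $Q$ be a cut system of $U$. Then $U_Q\cong N_{1,j}$ with $j\geq3$. Draw a one-sided simple closed curve through the $j-1$ punctures other than $v$. Its complement is a disk with the single puncture $v$, so the 2-curves of its $j-1$ arcs fill $U_Q$. Each of these 2-curves is nonseparating in $N$, or cuts off a pair of pants, a one-holed torus or a one-holed Klein bottle. So they lie in $\T^*(N)$, as does $Q$. Let $L_v$ consist of these 2-curves and of $Q$, for each component $U$ with $\chi(U)\leq-2$.

Then $w$ misses the interior of each such $U$. If $w\neq v$, the remaining component of $N_v$ is therefore $N_{1,2}$, and $w$ lies in the component of $N'_v$ containing it. By (F1) the latter contains a vertex only if it includes the M\"obius band glued to $z$. In that case its only vertex is $v^\circ$.
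\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The neighbors of a vertex $v\in V_z$ lie outside the copy of $N_{1,2}$ bounded by $v$ and $z$. So they do not belong to $V_z$, and they are adjacent to $v^\circ$. Hence $\lambda_V$ is edge-preserving.

Conversely, let $\lambda:\T(N)\to\T(N')$ be edge-preserving. Then $\T(N')$ has an edge, so $\chi(N')<0$. Assume that $N'\neq S_{2,0}$. By Lemma \ref{rig}, Corollary \ref{gen} and Lemma \ref{det}, $\lambda$ agrees on $\T^*(N)$ with an embedding $h:N\to N'$. In particular $N'$ is nonorientable. This also rules out $N'=S_{2,0}$, since by (F5) we could replace it with $S_{0,6}$. By Lemma \ref{rank} (iii), either $h$ is a homeomorphism, or $g$ is even and $h$ extends to a homeomorphism $N^z\to N'$ for some hole $z$. Lemma \ref{oddodd} gives the values of $\lambda$ on the remaining vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
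Let $A$ be a finite generating set containing $E(N)$, and let $B$ be the set assigned to $A$ by Lemma \ref{rig}. For $v\in\T^*(N)$, let $Y(v)$ consist of $A$ and the vertices of a finite sequence of applications of (R) leading from $A$ to $v$. For any other vertex put $Y(v)=\{v\}\cup\bigcup_{w\in L_v}Y(w)$. Enumerate the vertices as $v_1,v_2,\dots$, and let $X_j$ be the full subcomplex spanned by the sets $Y(v)$ with $v\in B\cup\{v_1,\dots,v_j\}$.

An edge-preserving map $\lambda:X_j\to\T(N)$ agrees on $A$ with an embedding $h:N\to N$. By Lemma \ref{rank} (iii), $h$ is a homeomorphism. Lemmas \ref{det} and \ref{oddodd} show that $\lambda=h$ on each $Y(v)$ used above, and so on $X_j$. Uniqueness follows from Lemma \ref{uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The case $g+n\geq5$ follows from Theorem \ref{B}. Let $g+n\leq4$. The complex is empty for $(g,n)=(1,0),(1,1),(1,2)$, and it is a point for $(2,0),(2,1)$. For $(3,0)$ and $(1,3)$ it is infinite and has no edges.

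In the remaining cases $(2,2),(3,1),(4,0)$, take a vertex $v$ that cuts $N$ into $N_{2,1}$ and, respectively, $S_{0,3}$, $N_{1,2}$ or $N_{2,1}$. By (F1) its link $L$ consists of one core or of two disjoint cores. The surface $N_L$ is $S_{0,4}$ or $N_{1,3}$, so it contains a four-holed sphere around $v$. Twisting $v$ about another curve of this sphere produces infinitely many vertices with the same link $L$. Every permutation of these vertices, extended by the identity, is an automorphism of $\T(N)$.
\end{proof}

\begin{coroll}\label{super}
If $g+n\geq5$, every superinjective simplicial map $\lambda:\T(N)\to\T(N)$ is edge-preserving, and hence is induced by a homeomorphism.
\end{coroll}

\begin{proof}
Let $a,b$ be adjacent. They cannot each be the core of a one-holed Klein bottle bounded by the other. So we may assume that the component of $N_b$ containing $a$ is not $N_{2,1}$. In this component $a$ lies in a one-holed torus or a four-holed sphere, so some neighbor $c$ of $b$ crosses $a$. Then $\lambda(c)$ crosses $\lambda(a)$ but not $\lambda(b)$, and so $\lambda(a)\neq\lambda(b)$.
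\end{proof}

\end{document}
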